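\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,latexsym}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}

\def\Proof{{\sl Proof.}\ }
\def\cR{\mathcal{R}}

\title{On right multiplications and the solvability of graded Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Umirbaev and Zhelyabin that a Novikov algebra graded by a finite abelian group $G$ is solvable whenever its identity component is solvable and $|G|\neq 0$ in the ground field. The proof rests on one identity for right multiplications. It applies to nonabelian groups as well and bounds the index of right nilpotency. From the same identity we deduce that, for any finite group of automorphisms $G$ with $|G|\neq 0$ in the ground field, the solvability of the algebra of invariants implies the solvability of the whole algebra.
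\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and write $(x,y,z)=(xy)z-x(yz)$ for the associator in a $K$-algebra. The variety of {\em Novikov} algebras is defined by left symmetry
\begin{equation}\label{f1}
(x,y,z)=(y,x,z)
\end{equation}
and right commutativity
\begin{equation}\label{f2}
(xy)z=(xz)y.
\end{equation}
These algebras go back to the work of I.M. Gelfand and I.Ya. Dorfman \cite{GD} on Hamiltonian operators, and of A.A. Balinskii and S.P. Novikov \cite{BN} on Poisson brackets of hydrodynamic type. Their structure theory was begun by E.I. Zelmanov \cite{Zel} in 1987. In 2020 I. Shestakov and Z. Zhang \cite{ShZh} showed that solvability and right nilpotency define the same class of Novikov algebras.

It is an old question how far an algebra is controlled by the identity component of a finite grading, or by the fixed points of a finite group. For Lie algebras, G. Higman \cite{Hig} obtained nilpotency in 1957 from the existence of an automorphism of prime order without nonzero fixed points. For an associative ring $R$ without $|G|$-torsion, G. Bergman and I. Isaacs \cite{BI} proved in 1973 that nilpotency passes from $R^G$ to $R$.

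For Novikov algebras this question was taken up by V. Zhelyabin and U. Umirbaev \cite{ZhU}, who treated gradings by cyclic groups of order $2^k3^l$. In 2021 they established the following general result \cite[Theorem 2]{UZh}: if $G$ is a finite abelian group whose order is not divisible by the characteristic of $K$, then every $G$-graded Novikov algebra $N$ with solvable identity component $A$ is solvable. They derived from it the analogous statement for the invariants of a finite solvable group of automorphisms \cite[Theorem 3]{UZh}. Their proof reduces to cyclic groups, uses the theorem of Shestakov and Zhang, and considers the right ideals of $N$ generated by $A$ and by $A^2$. Each of the three layers of the resulting chain requires its own argument. We know of no other proof.

Here we work in the commutative associative algebra $\cR$ generated by the right multiplications of $N$. The advantage is that one may compute modulo any ideal of $\cR$, whether or not it comes from an ideal of $N$. We prove one identity in $\cR$ (Lemma \ref{l1}) and make two substitutions in it. The first shows that a solvable subalgebra generates a nilpotent ideal of $\cR$. The second shows that every homogeneous component is nilpotent modulo the ideal generated by the identity component. This proves the theorem of Umirbaev and Zhelyabin, for all finite groups and with an explicit bound (Theorem \ref{t1}). No result of \cite{ShZh} or \cite{UZh} is assumed. With some more work, the same identity removes the solvability of the group from their theorem on automorphisms (Theorem \ref{t2}).

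Several ingredients are known. The commutativity of $\cR$ is a standard tool; P. Kolesnikov and J. Liu \cite{KL} recently used ideals of its conformal analogue. Formula (\ref{f5}) below is an operator form of identities in \cite[Lemma 1]{UZh}. The plan of showing that each component acts nilpotently on the right also comes from \cite{UZh}, and the coefficient $n$ in our Lemma \ref{l1} plays the role of the coefficient in Lemma 7 of that paper. Our contribution is the identity (\ref{f3}) and its use in place of the chain of right ideals.

Section 2 contains the identity and its application to solvable subalgebras. The proof of the main theorem is completed in Section 3. Section 4, which is not needed for the main theorem, deals with automorphisms.

\section{Right multiplications}

For an algebra $A$ put
\[
A^{(0)}=A^{[1]}=A,\qquad A^{(k+1)}=A^{(k)}A^{(k)},\qquad A^{[k+1]}=A^{[k]}A.
\]
One calls $A$ {\em solvable} if some $A^{(k)}$ is zero, and {\em right nilpotent} if some $A^{[k]}$ is zero. By induction $A^{(k)}\subseteq A^{[k+1]}$, so right nilpotent algebras are solvable.

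From now on $N$ is a Novikov algebra over $K$. Define operators on $N$ by $R_x(z)=zx$ and $L_x(z)=xz$, and let $\cR$ be the subalgebra of $\mathrm{End}_K(N)$ generated by $1$ and all $R_x$. By (\ref{f2}), $\cR$ is commutative. For a subspace $V\subseteq N$, let $I(V)$ be the ideal of $\cR$ generated by all $R_v$ with $v\in V$. Clearly, $I(N)^m=0$ implies $N^{[m+1]}=0$.

\begin{lm}\label{l1}
Let $x\in N$, $n\geq 1$, and $P_0,\ldots,P_n\in\cR$. Put $P=P_0P_1\cdots P_n$. Then
\begin{equation}\label{f3}
nR_xP=\sum_{i=0}^{n}R_{P_i(x)}\prod_{j\neq i}P_j-R_{P(x)}.
\end{equation}
\end{lm}
\Proof Write $x\circ z=xz+zx$. In view of (\ref{f2}), the equality $(x,z,y)=(z,x,y)$ can be written as $(xy)\circ z=x\circ(zy)$. Thus $R_y$ may be moved from one side of $\circ$ to the other. Since $\cR$ is commutative, the same holds for every $T\in\cR$:
\begin{equation}\label{f4}
T(x)z+zT(x)=xT(z)+T(z)x.
\end{equation}
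Here $T(x)z=T(xz)$ because $T$ commutes with $R_z$. As an equality of operators applied to $z$, (\ref{f4}) therefore reads $TL_x+R_{T(x)}=L_xT+R_xT$, that is,
\begin{equation}\label{f5}
[L_x,T]=R_{T(x)}-R_xT.
\end{equation}
In particular, $[L_x,T]\in\cR$, and the Leibniz rule for commutators gives
\[
[L_x,P]=\sum_{i=0}^n[L_x,P_i]\prod_{j\neq i}P_j.
\]
Substituting (\ref{f5}) on both sides, we obtain
\[
R_{P(x)}-R_xP=\sum_{i=0}^nR_{P_i(x)}\prod_{j\neq i}P_j-(n+1)R_xP,
\]
which is (\ref{f3}). $\Box$

\medskip

For $A=N$ the next lemma is essentially the theorem of \cite{ShZh} that solvability implies right nilpotency. For subalgebras, compare \cite[Corollary 3]{UZh}.

\begin{lm}\label{l2}
If $A$ is a subalgebra of $N$ and $A^{(d)}=0$, then $I(A)^{3^d}=0$.
\end{lm}
\Proof For $x,y,z\in A$, the identity (\ref{f3}) with $n=1$, $P_0=R_y$, and $P_1=R_z$ gives
\[
R_xR_yR_z=R_{xy}R_z+R_{xz}R_y-R_{(xz)y}\in I(A^{(1)}).
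\]
Hence $I(A)^3\subseteq I(A^{(1)})$. Applying this to the subalgebras $A,A^{(1)},\ldots,A^{(d-1)}$ in turn, we get $I(A)^{3^d}\subseteq I(A^{(d)})=0$. $\Box$

\section{Graded Novikov algebras}

We write groups multiplicatively, with identity element $e$. A {\em $G$-grading} of $N$ is a decomposition $N=\bigoplus_{g\in G}N_g$ into subspaces such that $N_gN_h\subseteq N_{gh}$. The component $N_e$ is a subalgebra; in additive notation it is the $0$-component $N_0$.

\begin{theor}\label{t1}
Let $G$ be a group of finite order $n$, not divisible by the characteristic of $K$, and let $N$ be a $G$-graded Novikov algebra over $K$. If $N_e$ is solvable, then so is $N$. More precisely, $N_e^{(d)}=0$ implies $N^{[3^dn^3+1]}=0$.
\end{theor}
\Proof Fix $g\in G$ and consider a product of $n^2$ right multiplications by elements of $N_g$. Since $n^2=1+(n+1)(n-1)$, we can write it as $R_xP$, where $x\in N_g$, $P=P_0P_1\cdots P_n$, and each $P_i$ is a product of $n-1$ of these multiplications. The elements $P_i(x)$ have degree $g^n=e$, and $P(x)$ has degree $g^{n^2}=e$. So the right-hand side of (\ref{f3}) lies in $I(N_e)$. Dividing by $n$, we find that
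\[
I(N_g)^{n^2}\subseteq I(N_e).
\]

The ideal $I(N)$ is the sum of the $n$ ideals $I(N_g)$. In a product of $n^3$ such ideals, one of them occurs at least $n^2$ times. Hence $I(N)^{n^3}\subseteq I(N_e)$, and $I(N)^{3^dn^3}=0$ by Lemma \ref{l2}. Thus $N^{[3^dn^3+1]}=0$, and $N$ is solvable. $\Box$

\medskip

A familiar algebra shows that the division by $n$ cannot be avoided.

{\em Example 1}. Let $K$ have characteristic $p>0$, and let $N$ have a basis $a_i$, $i\in\mathbb{Z}_p$, with $a_ia_j=ja_{i+j}$. Then $(a_ia_j)a_k=jka_{i+j+k}$ and $(a_i,a_j,a_k)=-k^2a_{i+j+k}$, so $N$ is a $\mathbb{Z}_p$-graded Novikov algebra. Its identity component $Ka_0$ has zero multiplication. But $a_{i-1}a_1=a_i$ for all $i$, so $N^2=N$.

\section{Finite groups of automorphisms}

In this section $G$ is a finite group of automorphisms of $N$ whose order is not divisible by the characteristic of $K$, and $N^G$ is the subalgebra of elements fixed by $G$. For $\sigma\in G$ and $P\in\cR$ put $P^\sigma=\sigma P\sigma^{-1}$. Then $R_y^\sigma=R_{\sigma(y)}$, so $P\mapsto P^\sigma$ is an automorphism of $\cR$, and $\sigma(P(x))=P^\sigma(\sigma(x))$.

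Let $D_\sigma$ be the ideal of $\cR$ generated by all $R_y-R_{\sigma(y)}$, $y\in N$. For a subgroup $H$ of $G$ put
\[
I_H=I(N^G)+\sum_{h\in H}D_h.
\]
An empty product of ideals is understood to be the whole ring.

The product of the ideals $J_\sigma$ in the following proof is modelled on D. Benson's simplification of the proof, by P. Fleischmann \cite{Fl} and J. Fogarty \cite{Fo}, of Noether's bound in invariant theory.

\begin{lm}\label{l3}
For every subgroup $H$ of $G$ we have
\[
I(N)\prod_{\sigma\in G\setminus H}D_\sigma^4\subseteq I_H.
\]
\end{lm}
\Proof Fix $x\in N$. For $\sigma\in G$ define linear maps $\mu_\sigma,\rho_\sigma:\cR\otimes_K\cR\to\cR$ by
\[
\mu_\sigma(P\otimes Q)=P^\sigma Q,\qquad \rho_\sigma(P\otimes Q)=R_{\sigma(P(x))}Q.
\]
The map $\mu_\sigma$ is a surjective homomorphism of algebras; let $J_\sigma$ be its kernel. For all $u,v\in\cR\otimes_K\cR$ we have
\begin{equation}\label{f6}
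R_{\sigma(x)}\mu_\sigma(u)\mu_\sigma(v)=\rho_\sigma(u)\mu_\sigma(v)+\rho_\sigma(v)\mu_\sigma(u)-\rho_\sigma(uv).
\end{equation}
Indeed, by bilinearity we may take $u=P_0\otimes Q_0$ and $v=P_1\otimes Q_1$. Then (\ref{f6}) is the case $n=1$ of (\ref{f3}), written for $\sigma(x),P_0^\sigma,P_1^\sigma$ and multiplied by $Q_0Q_1$. It follows from (\ref{f6}) that $\rho_\sigma(J_\sigma^2)=0$.

The definitions show that, for every $u$,
\[
\sum_{\sigma\in G}\rho_\sigma(u)\in I(N^G),\qquad \rho_e(u)-\rho_h(u)\in D_h\quad(h\in H).
\]
If $u$ belongs to the ideal $J=\prod_{\sigma\notin H}J_\sigma^2$, then the terms with $\sigma\notin H$ in the sum vanish, so $|H|\rho_e(u)\in I_H$. As $|H|\neq0$ in $K$, we get $\rho_e(J)\subseteq I_H$. Now (\ref{f6}) with $\sigma=e$ and $u,v\in J$ gives
\[
R_x\,\mu_e(J)^2\subseteq I_H.
\]

Finally, $J_\sigma$ contains $R_y\otimes1-1\otimes R_{\sigma(y)}$ for all $y\in N$. Hence the ideal $\mu_e(J_\sigma)$ contains $D_\sigma$, and $\mu_e(J)\supseteq\prod_{\sigma\notin H}D_\sigma^2$. Since $x$ was arbitrary, the lemma follows. $\Box$

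\begin{theor}\label{t2}
Let $G$ be any finite group of automorphisms of a Novikov algebra $N$ over $K$, of order not divisible by the characteristic of $K$. If $N^G$ is solvable, then so is $N$.
\end{theor}
\Proof We show by descending induction on $|H|$ that $I_H$ contains a power of $I(N)$ for every subgroup $H$. For $H=G$ this is Lemma \ref{l3}.

Let $H\neq G$. For $\alpha,\beta\in G$ we have $D_{\alpha\beta}\subseteq D_\alpha+D_\beta$, because
\[
R_y-R_{\alpha\beta(y)}=(R_y-R_{\beta(y)})+(R_{\beta(y)}-R_{\alpha(\beta(y))}).
\]
So if $\sigma\notin H$ and $H'$ is the subgroup generated by $H$ and $\sigma$, then $I_{H'}\subseteq I_H+D_\sigma$. By the induction hypothesis, there is a $k$ such that $I(N)^k\subseteq I_H+D_\sigma$ for all $\sigma\notin H$. Lemma \ref{l3} then yields
\[
I(N)^{1+4k(|G|-|H|)}\subseteq I(N)\prod_{\sigma\notin H}(I_H+D_\sigma)^4\subseteq I_H,
\]
which completes the induction.

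For $H=\{e\}$ the ideal $I_H=I(N^G)$ is nilpotent by Lemma \ref{l2}. Therefore $I(N)$ is nilpotent, and $N$ is right nilpotent and hence solvable. $\Box$

\end{document}
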